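# Personalized Pricing Through Strategic User Profiling: A Short Proof of the Unique Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Duan, and Huang studied a seller who profiles users from their social network activities, and users who may stay silent to escape personalized prices. Their main theorem shows that this game has a unique perfect Bayesian equilibrium (PBE) and characterizes it. The original proof uses supermodular game theory, two derivatives of a binomial sum, several case analyses, and the implicit function theorem. This paper proves the whole theorem from the monotonicity of one ratio: the valuation threshold that users would choose, divided by the threshold that everyone expects. Existence, uniqueness, the boundary between the two equilibrium cases, and the comparative statics all follow by comparing this ratio with one. The proof takes no derivatives and needs no tool beyond the intermediate value theorem. A separate argument shows that the equilibrium outcome stays unique when the seller may randomize her uniform price or adapt it to the profiling results.

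## I. Introduction

Social network activity can reveal how much a user is willing to pay. A user who knows this must weigh the benefit of socializing against the risk of a personalized price. Lin, Duan, and Huang [1] modeled this tradeoff as a dynamic Bayesian game. Their main result [1, Theorem 2] is that the game has a unique PBE, in which users are active up to a valuation threshold and silent above it.

Uniqueness is not obvious, because each active user makes activity more attractive to the others, and such feedback often sustains several equilibria. Moreover, the seller's optimal uniform price is not monotone in the users' threshold. The proof in [1] handles these difficulties by solving each side's problem in full and then intersecting the solutions range by range. This leads to our two questions.

**Question 1.** *Does one elementary property account for the entire theorem?*

**Question 2.** *Does uniqueness depend on the convention that users anticipate a single deterministic uniform price?*

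Our contributions are the following.

- *A proof from one decreasing ratio:* We reduce the PBE conditions to comparing a strictly decreasing function with one. This proves every assertion of [1, Theorem 2] over its full parameter range, without assuming symmetric or threshold strategies. Appendices A–D contain the complete proof and invoke no result of [1].
- *Uniqueness under contingent pricing:* We show that no new equilibrium outcome appears if the uniform price may be random or depend on who was profiled. The proof of the main theorem does not use this addition.

Section II discusses earlier work, and Section III recalls the game. Section IV states three lemmas, which Section V combines into the theorem. Section VI answers Question 2, and Section VII concludes.

## II. Related Work

Several papers study consumers who hide from a price-discriminating seller. Conitzer et al. in [3] considered costly anonymity under repeat purchases, and Belleflamme and Vergote in [4] considered hiding from an imperfect tracking technology. Lin et al. in [1] and its conference version [2] coupled the users' decisions through a network benefit. Their related work [5] treats a different game, in which the seller learns correlations between buyers' preferences. We know of no subsequent proof of [1, Theorem 2], so Table I compares our argument with the original.

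**Table I. The two proofs**

| Task | Proof in [1] | This paper |
|---|---|---|
| Seller's price | Three pricing regimes (App. B) | Vertex of one parabola |
| Threshold strategies | Supermodularity, convexity, and paired incentive constraints (App. C) | The inequality $x^\alpha\ge x$ |
| Shape of the network benefit | A binomial sum differentiated twice (App. E) | One telescoping identity |
| Existence and uniqueness | Root counting for concave functions, over three price ranges and four threshold ranges (Apps. E, F) | One decreasing ratio |
| Effect of the mean valuation | Implicit function theorem and a derivative bound (Apps. F, H) | The same ratio |

We keep two steps from [1]: the Bayesian computation of the seller's revenue, and the pairwise comparison showing that users share a threshold. In addition, a differential form of our Lemma 3 appears in [1, App. K]. It is obtained there from the differentiated binomial sum and serves the analysis of a four-stage variant of the game. Our observation is that this property has a direct proof and suffices for the main theorem.

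Deducing uniqueness of a fixed point from a decreasing ratio is a classical idea, found in Krasnosel'skii [6], in Yates's scalability condition [7], and in Kennan [8]. Lemma 3 is also an instance of the shape preservation of Bernstein polynomials (see Li [9]), a theme that Peña et al. in [10] applied to multi-player games. We use none of these works as a black box.

## III. System Model

We recall the game of [1]. A seller faces users $\mathcal N=\{1,\dots,n\}$, whose private valuations $v_i$ are independent and uniform on $[0,\bar v]$. The parameters satisfy $\bar v>0$, $\omega_0>1$, and $\alpha,\delta\in(0,1)$. We write $y^+=\max\{y,0\}$.

- **Stage I:** The users simultaneously choose activity levels $x_i\in[0,1]$. User $i$ obtains the network benefit $x_i\ln(\omega_0+\sum_{j\ne i}x_j)$.
- **Stage II:** Independently across users, the seller learns $v_i$ with probability $\delta x_i^\alpha$. She does not observe activity levels. She charges each profiled user his valuation, and charges all the others one uniform price $p_0\ge0$.
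- **Stage III:** Each user buys one unit if his price is at most his valuation.

### A. Users' Payoffs

A user's payoff is his network benefit plus his purchase surplus. Given the other users' strategies, let

$$b_i=\mathbb E\ln\Big(\omega_0+\sum_{j\ne i}x_j\Big)>0. \tag{1}$$

By independence, $b_i$ does not depend on $v_i$. If user $i$ has valuation $v$ and chooses level $x$, his expected payoff is

$$x\,b_i+(1-\delta x^\alpha)(v-p_0)^+. \tag{2}$$

We say that he *uses threshold* $t\in[0,\bar v]$ if he chooses $x=1$ for $v\le t$ and $x=0$ for $v>t$. If all other users use threshold $t$, then $b_i=\tilde J(t)$, where

$$\tilde J(t)=g(t/\bar v),\qquad g(q)=\mathbb E\ln\big(\omega_0+\mathrm{Bin}(n-1,q)\big). \tag{3}$$

The function $g$ is a polynomial, and it is positive on $[0,1]$. We put $L=g(1)=\ln(n-1+\omega_0)$.

### B. Equilibrium Concept

As in [1], a PBE is given by users' strategies and a uniform price $p_0$ that meet two conditions.

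1. Every user maximizes (2) at every valuation.
2. The price $p_0$ maximizes the seller's expected revenue from the non-profiled users, under the posterior given by Bayes' rule.

Since $\delta<1$, each user escapes profiling with positive probability, so this posterior is always defined. Strategies may be mixed and may differ across users. Following [1], a user for whom $x=1$ ties for the best choice takes it. This convention affects at most one valuation of each user.

## IV. Best Responses in Stages I & II

### A. Seller's Uniform Pricing in Stage II

A user who cannot afford the uniform price loses nothing by being profiled. The equilibrium price will therefore lie below the users' threshold, and we only need to recognize optimal prices in that range. For $t\in[0,\bar v]$, define

$$\rho(t)=\frac{\bar v-\delta t}{2(1-\delta)}=\frac{\bar v}{2}+\frac{\delta(\bar v-t)}{2(1-\delta)}. \tag{4}$$

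**Lemma 1.** *Suppose that all users use threshold $t\in(0,\bar v]$. Every optimal uniform price lies in $(0,\bar v)$, and a price $p\in(0,t)$ is optimal if and only if $p=\rho(t)$.*

The reason is that the revenue never exceeds a parabola with vertex at $\rho(t)$, and equals it on $[0,t]$ (see Appendix A).

### B. Users' Social Decisions in Stage I

Partial activity yields a proportional share of the network benefit but a more than proportional share of the profiling risk. This forces the threshold structure (see Appendix B).

**Lemma 2.** *Fix $p_0\ge0$. The users' strategies are mutual best responses if and only if all users use the same threshold $t\in(0,\bar v]$ and*

$$t=\min\{\bar v,\ p_0+\tilde J(t)/\delta\}. \tag{5}$$

The next lemma limits the feedback among users: the network benefit grows less than proportionally with participation. We prove it by adding users one at a time (see Appendix C).

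**Lemma 3.** *The ratio $g(q)/q$ is strictly decreasing on $(0,1]$.*

## V. Analysis of PBE

We can now state the main theorem of [1].

**Theorem 1** (Lin, Duan, and Huang [1, Theorem 2]). *For every $\delta\in(0,1)$, the game has exactly one PBE. In it, all users use a common threshold $v^*$ and the seller charges a uniform price $p_0^*$, given as follows.*

- ***Case I (full participation):** $\bar v/2\le L/\delta$.*
  - *(i) The threshold is $v^*=\bar v$, so every user chooses $x_i=1$.*
  - *(ii) The uniform price is $p_0^*=\bar v/2$.*
- ***Case II (partial participation):** $\bar v/2>L/\delta$.*
  - *(i) The threshold satisfies $v^*<\bar v$ and is the only solution in $[0,\bar v]$ of*
  $$2\delta v^*-\delta^2v^*-2(1-\delta)\tilde J(v^*)=\delta\bar v. \tag{6}$$
  *The active fraction $v^*/\bar v$ is strictly decreasing in $\bar v$.*
  - *(ii) The uniform price is $p_0^*=v^*-\tilde J(v^*)/\delta>\bar v/2$.*

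The idea of the proof in Appendix D is as follows. If everyone expects the threshold $t=q\bar v$ and the price $\rho(t)$, a user wants to be active up to the valuation $\rho(t)+\tilde J(t)/\delta$. Dividing by the expected threshold gives

$$R(q)=\frac{\rho(t)+\tilde J(t)/\delta}{t}=\frac{1/q-\delta}{2(1-\delta)}+\frac{1}{\delta\bar v}\cdot\frac{g(q)}{q}. \tag{7}$$

Both terms on the right decrease in $q$. In Case I, the ratio is still at least one at $q=1$, and nobody wishes to leave the network. In Case II, it crosses one at a single interior point. A larger $\bar v$ lowers the whole curve and moves that point to the left.

## VI. Robustness to Contingent Uniform Pricing

Section III follows [1] in treating $p_0$ as one number. However, the seller moves after seeing the profiling results. If users had different thresholds, her best price could depend on who escaped profiling, and this dependence might in turn sustain the different thresholds. The next result excludes that possibility.

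**Proposition 1.** *Allow the seller's uniform price to be any, possibly random, function of the set of non-profiled users and the revealed valuations. Then in every PBE, all users use the threshold $v^*$ of Theorem 1, and almost surely every non-profiled user is charged $p_0^*$.*

Appendix E proves this by comparing the users with the highest and the lowest thresholds.

## VII. Conclusion

The equilibrium characterization of Lin, Duan, and Huang follows from the monotonicity of the ratio (7). It requires neither the seller's full pricing scheme nor a separate existence and uniqueness analysis of the users' game. The equilibrium outcome also remains unique under random and contingent uniform prices. A natural next step is to apply the same ratio argument to the heterogeneous networks of [1, Sec. VIII].

## Appendix A: Proof for Lemma 1

A user is non-profiled with probability $(\bar v-\delta t)/\bar v$. For $p\in[0,\bar v]$, he is both non-profiled and willing to pay $p$ with probability $(\bar v-p-\delta(t-p)^+)/\bar v$. By independence and Bayes' rule, the expected revenue from each non-profiled user is

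$$r_t(p)=\frac{p\,\big(\bar v-p-\delta(t-p)^+\big)}{\bar v-\delta t}\ \le\ p-\frac{p^2}{2\rho(t)}, \tag{A1}$$

with equality for $p\le t$. This revenue is positive on $(0,\bar v)$, and all other prices earn nothing.

The only local maximum of the parabola on the right is at $\rho(t)$, so an optimal price in $(0,t)$ must equal $\rho(t)$. Conversely, if $\rho(t)\in(0,t)$, then $r_t$ attains the maximum of its upper bound there, so $\rho(t)$ is optimal. ∎

## Appendix B: Proof for Lemma 2

By (2) and $x^\alpha\ge x$, the gain from choosing $x$ instead of $0$ is

$$x\,b_i-\delta x^\alpha(v-p_0)^+\ \le\ x\,\big[b_i-\delta(v-p_0)^+\big], \tag{A2}$$

with equality at $x=0$ and $x=1$. Hence user $i$ chooses $1$ when the bracket is nonnegative and $0$ when it is negative. His best response to any strategies of the others is thus the threshold

$$t_i=\min\{\bar v,\ p_0+b_i/\delta\}>0. \tag{A3}$$

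Suppose that all users best respond and that $t_i>t_j$. The sums defining $b_i$ and $b_j$ in (1) differ in one independent $0$–$1$ term, which is $x_j$ in $b_i$ and $x_i$ in $b_j$. Since $x_j$ is less likely than $x_i$ to equal $1$, we have $b_i\le b_j$. Then (A3) gives $t_i\le t_j$, a contradiction.

So all users share a threshold $t$. For such a profile $b_i=\tilde J(t)$, and the best-response condition (A3) is exactly (5). ∎

## Appendix C: Proof for Lemma 3

Let $U_1,\dots,U_{n-1}$ be independent and uniform on $[0,1]$, and let $K_m(q)=\#\{j\le m:U_j\le q\}$. Then $K_0=0$ and $g(q)=\mathbb E\ln(\omega_0+K_{n-1}(q))$. From $m$ to $m+1$, the count rises by one with probability $q$, independently of its current value, and otherwise stays fixed. Summing the expected increments of the logarithm and dividing by $q$ gives

$$\frac{g(q)}{q}=\frac{\ln\omega_0}{q}+\sum_{m=0}^{n-2}\mathbb E\ln\Big(1+\frac1{\omega_0+K_m(q)}\Big).$$

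The first term is strictly decreasing because $\omega_0>1$. The other terms are nonincreasing because each $K_m(q)$ is nondecreasing in $q$. ∎

## Appendix D: Proof for Theorem 1

**Step I (Reduction to one equation).** We claim that the PBEs are exactly the profiles with a common threshold $t\in(0,\bar v]$ and price $p_0=\rho(t)$, where

$$t=\min\{\bar v,\ \rho(t)+\tilde J(t)/\delta\}. \tag{A4}$$

In a PBE, Lemma 2 gives a common threshold satisfying (5), and Lemma 1 gives $0<p_0<\bar v$. Since $\tilde J>0$, (5) implies $p_0<t$. Lemma 1 then yields $p_0=\rho(t)$, and (A4) follows.

Conversely, (A4) implies $0<\rho(t)<t$, because either $t=\bar v$ and $\rho(t)=\bar v/2$, or $t=\rho(t)+\tilde J(t)/\delta$. The price $\rho(t)$ is therefore optimal by Lemma 1, and the users best respond by Lemma 2.

**Step II (Solving the equation).** With $q=t/\bar v$ and $R$ as in (7), equation (A4) says that

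$$\text{either}\quad q=1\ \text{ and }\ R(1)\ge1,\qquad\text{or}\quad q<1\ \text{ and }\ R(q)=1.$$

By (7) and Lemma 3, $R$ is continuous and strictly decreasing on $(0,1]$, with

$$R(0+)=\infty,\qquad R(1)=\frac12+\frac{L}{\delta\bar v}.$$

In Case I we have $R(1)\ge1$, so $q=1$ is the only solution. Thus $v^*=\bar v$ and $p_0^*=\rho(\bar v)=\bar v/2$.

In Case II we have $R(1)<1$, so the only solution is the unique root $q^*\in(0,1)$ of $R(q)=1$. The equation $R(q)=1$ reads $t=\rho(t)+\tilde J(t)/\delta$, which becomes (6) on multiplying by $2\delta(1-\delta)$. As $0$ does not solve (6), its only solution in $[0,\bar v]$ is $v^*=q^*\bar v<\bar v$. The price is $p_0^*=\rho(v^*)=v^*-\tilde J(v^*)/\delta$, which exceeds $\bar v/2$ by (4).

**Step III (Effect of $\bar v$).** The function $g$ does not depend on $\bar v$. Raising $\bar v$ therefore preserves Case II and strictly lowers $R(q)$ in (7) at every $q$. At the old root the new ratio is below one, so the new root is strictly smaller. ∎

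## Appendix E: Proof for Proposition 1

**Step I (Users still use thresholds).** Fix a PBE, and let $P_i$ be the uniform price conditional on user $i$ being non-profiled. The seller's observation then depends only on the other users, so the law of $P_i$ does not depend on $v_i$ or $x_i$.

Put $s_i(v)=\mathbb E(v-P_i)^+$. This function is continuous, nondecreasing, zero at $0$, and strictly increasing wherever it is positive. Applying (A2) with $s_i(v)$ in place of $(v-p_0)^+$ shows that user $i$ uses a threshold $t_i\in(0,\bar v]$ such that

$$\delta s_i(t_i)\le b_i,\quad\text{with equality if } t_i<\bar v. \tag{A5}$$

**Step II (The seller's price).** Facing a nonempty set $S$ of non-profiled users, the seller maximizes $\sum_{k\in S}r_{t_k}(p)$ over $[0,\bar v]$. By the formula in (A1), each $r_t$ is the minimum of the two strictly concave parabolas $p-p^2/(2\rho(t))$ and $p(\bar v-p)/(\bar v-\delta t)$. Her objective is thus strictly concave and has a unique maximizer $P(S)$.

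Let $\tau=\min_{k\in\mathcal N}t_k$, and let $H(S)$ be the harmonic mean of the numbers $\rho(t_k)$, $k\in S$. On $[0,\tau]$, the objective equals $|S|\,\big(p-p^2/(2H(S))\big)$. Its maximizer on that interval is both $\min\{P(S),\tau\}$ and $\min\{H(S),\tau\}$. Hence

$$(\tau-P(S))^+=(\tau-H(S))^+. \tag{A6}$$

**Step III (The thresholds coincide).** Suppose they do not. Label the users so that $t_1$ is the largest threshold and $t_2=\tau<t_1$. As in Appendix B, $b_1\le b_2$.

Let $A$ be the random set of non-profiled users among $3,\dots,n$, which is independent of users $1$ and $2$. Among all the numbers $\rho(t_k)$, the smallest is $\rho(t_1)$ and the largest is $\rho(t_2)$. Therefore

$$H(A\cup\{1\})\le H(A\cup\{1,2\})\le H(A\cup\{2\}).$$

When user $1$ is non-profiled, the seller faces one of the first two sets. When user $2$ is non-profiled, she faces one of the last two. By (A6) and (A5),

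$$s_1(\tau)\ \ge\ \mathbb E\big(\tau-H(A\cup\{1,2\})\big)^+\ \ge\ s_2(\tau)=b_2/\delta>0.$$

It follows that $b_1\ge\delta s_1(t_1)>\delta s_1(\tau)\ge b_2$, a contradiction.

All users thus share one threshold $t$, and $P(S)$ is the unique maximizer of $r_t$ for every nonempty $S$. The uniform price is then almost surely a single number, and Theorem 1 applies. ∎
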